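\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}{Corollary}[MainTheorem]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{setup}{Setup}
\newtheorem*{question*}{Question}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\icosa}{Icosa}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title[Recognition of icosahedral modules]{A short proof of the recognition theorem for icosahedral modules}
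\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McEnerney and Wiscons showed that an action of $\Alt(5)$ on an abelian group can be recognized as icosahedral from the way normalizers of cyclic subgroups act on images of trace maps. We give a short proof of their theorem that needs neither a division into cases nor the multiplication table of the class sums. It uses their normalizer hypothesis for a single involution, and it removes the assumption that the module is divisible or of prime characteristic. The same argument characterizes all icosahedral modules, including those that are not $2$-divisible.
\end{abstract}

\maketitle

\section{Introduction}

The rotations of a regular icosahedron give $\Alt(5)$ a three-dimensional representation, which can be written over the ring generated by the golden ratio. Among complex representations, it is recognized by its character. When $\Alt(5)$ acts on a bare abelian group there is no character to consult, and the golden ratio has to be found inside the action.

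Problems of this kind arise for modules with an additive dimension, a setting in which Corredor, Deloro, and Wiscons~\cite{CDW} identified the minimal faithful $\Sym(n)$- and $\Alt(n)$-modules for large $n$. For $\Alt(5)$, McEnerney and Wiscons~\cite{MW} proved a recognition theorem that requires no dimension at all. Our purpose is to give a simpler proof of that theorem.

We begin with the modules to be recognized. Groups act on the left, and permutations are composed from right to left. For $g$ of order $m$, put $\tr_g=1+g+\cdots+g^{m-1}$. An element \emph{inverts} a subgroup of a module if it acts there as $-1$. A module is \emph{$m$-divisible} if multiplication by $m$ is surjective, and \emph{uniquely} so if it is bijective.

\begin{definition*}[Icosahedral modules~\cite{MW}]
Write $R=\Z[\phi]$ for the ring $\Z[x]/(x^2-x-1)$, and let $\alpha,\gamma\in\Alt(5)$ be such that $\alpha$, $\gamma$, $\alpha\gamma$ have orders $2$, $3$, $5$. The module $\icosa(R)$ attached to this pair is free over $R$ on $e_1,e_2,e_3$, with
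\begin{align*}
\alpha e_1&=-e_1+\phi e_3, & \alpha e_2&=-e_2+\phi e_3, & \alpha e_3&=e_3,\\
\gamma e_1&=e_3, & \gamma e_2&=e_1, & \gamma e_3&=e_2.
\end{align*}
An \textbf{icosahedral module} is one isomorphic to $\icosa(L)=\icosa(R)\otimes_R L$, where $L$ is an $R$-module with no $2$-torsion and $\Alt(5)$ acts on the first factor.
\end{definition*}

\begin{remark*}
These formulas respect the standard presentation $\Alt(5)=\langle\alpha,\gamma\mid\alpha^2=\gamma^3=(\alpha\gamma)^5=1\rangle$. The first two relations are visible. The matrix of $\alpha\gamma$ is
\begin{equation}\label{eq.matrix}
\begin{pmatrix}0&-1&0\\0&0&-1\\1&\phi&\phi\end{pmatrix},
\end{equation}
and its characteristic polynomial $x^3-\phi x^2+\phi x-1$ divides $x^5-1$, with quotient $x^2+\phi x+1$.
\end{remark*}

\subsection{Results}

We prove the recognition theorem in the following form.

\begin{MainTheorem}\label{thm.recognition}
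Let $V$ be a uniquely $2$-divisible $\Alt(5)$-module and $\alpha\in\Alt(5)$ an involution. Suppose that $L=\tr_\alpha(V)$ is inverted by the elements of $N_{\Alt(5)}(\langle\alpha\rangle)\setminus\langle\alpha\rangle$. Then, for either conjugacy class $\cC$ of $5$-cycles:
\begin{itemize}
\item letting $\phi$ act as $\frac14\sum_{g\in\cC}g$ makes $L$ a $\Z[\phi]$-module;
\item $V\cong\icosa(L)$, where $\icosa(L)$ is attached to $\alpha$ and any $3$-cycle $\gamma$ with $\alpha\gamma\in\cC$.
\end{itemize}
\end{MainTheorem}

The main theorem of~\cite{MW} has the same conclusion (the convention $\alpha\gamma\in\cC$ is set in~\cite[\S3.5]{MW}) and two further hypotheses. One is that $V$ is divisible or of prime characteristic. The other is that $N_{\Alt(5)}(\langle g\rangle)\setminus\langle g\rangle$ also inverts $\tr_g(V)$ for $g$ of order $3$ or $5$ whenever $V$ is $|g|$-divisible. Thus Theorem~\ref{thm.recognition} contains it.

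The proof in~\cite{MW}, the only earlier one we know, starts by computing the sums of the elements of each order in $\End(V)$. It obtains $\phi^2=\phi+1$ from a product formula in the center of the group ring. It then compares $\phi$ with $\alpha\gamma+\gamma\alpha$ on $L$ by working through the twelve elements of $\cC$, with a separate argument in characteristic $3$.

We keep several ingredients of that proof: the operator $\alpha\gamma+\gamma\alpha$ on $L$, the evaluation of its square through the trace map of a $3$-cycle (carried out in~\cite[\S3.4]{MW} when $V$ is $3$-divisible), and the map $\icosa(L)\to V$ of~\cite[\S3.5]{MW}. The simplification comes from three changes.
\begin{itemize}
\item The trace map of that $3$-cycle vanishes on $L$ automatically, since its values are inverted by an element of order $5$. This removes the cases and the two further hypotheses.
\item No class sum is used to build the isomorphism. The sum over $\cC$ therefore only has to be evaluated on $\icosa(R)$, where it is read off from the trace of~\eqref{eq.matrix}.
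\item Injectivity and surjectivity follow from one observation: $\alpha$ inverts both the kernel and the cokernel.
\end{itemize}

The argument uses $2$-divisibility only at the very end, so it also yields an exact description of the icosahedral modules. As usual, $[G,V]$ is the subgroup generated by all $gv-v$ with $g\in G$ and $v\in V$.

\begin{MainCorollary}\label{cor.characterization}
An $\Alt(5)$-module $V$ with no $2$-torsion is icosahedral if and only if $V=[\Alt(5),V]$ and the sum of the elements of a Klein $4$-subgroup annihilates $V$.
\end{MainCorollary}

The application to 3D-rotation modules in~\cite[\S4.1]{MW} likewise loses its restriction on the characteristic. We recall the definition in \S\ref{s.rotation}.

\begin{MainCorollary}\label{cor.rotation}
The conclusions of Theorem~\ref{thm.recognition} hold for every uniquely $2$-divisible, nonaxial 3D-rotation module $V$ for $\Alt(5)$ with axes $A_g=\tr_g(V)$.
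\end{MainCorollary}

\subsection{Questions}

Our construction of $\phi$ does need the absence of $2$-torsion. The trivial module $\Z/4\Z$ is annihilated by the sum over a Klein $4$-subgroup, but here $L$ has order $2$ and admits no $R$-module structure.

\begin{question*}
If $2$-torsion is allowed, which $\Alt(5)$-modules are annihilated by the sum over a Klein $4$-subgroup?
\end{question*}

\section{Recognition of icosahedral modules}

We fix notation in \S\ref{s.setup}, make one computation in $\icosa(R)$ (\S\ref{s.class}) and one in $V$ (\S\ref{s.local}), and compare the two modules in \S\ref{s.proof}. No result of~\cite{MW} is assumed.

\subsection{Setup and strategy}\label{s.setup}

Let $G=\Alt(5)$, and suppose $\alpha$, $\gamma$, $\alpha\gamma$ have orders $2$, $3$, $5$. Since $\langle\alpha,\gamma\rangle$ is transitive, $\gamma$ moves one point from each of the three orbits of $\alpha$. We may therefore number the points so that
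\[\alpha=(12)(34),\quad\gamma=(135),\qquad\text{and we put}\qquad\beta=(13)(24),\quad\delta=(152).\]
Conjugation by $(12)$ fixes $\alpha$ and exchanges the two classes of $5$-cycles, so for given $\alpha$ and $\cC$ there is always a $\gamma$ with $\alpha\gamma\in\cC$. We will use the relations
\begin{equation}\label{eq.relations}
\alpha\beta=\beta\alpha,\qquad\beta\gamma\beta=\gamma^{-1},\qquad\alpha\delta\alpha=\delta^{-1},\qquad(\gamma\alpha)^2=\delta\beta=(13524).
\end{equation}

\begin{setup}
Throughout this section, $V$ is a $G$-module with no $2$-torsion, and $\beta$ inverts $L=\tr_\alpha(V)$. Thus $\alpha$ fixes $L$ pointwise, and $\tr_\alpha\beta=\beta\tr_\alpha=-\tr_\alpha$ on $V$. Define $\psi\in\End(L)$ by
\[\psi\ell=\tr_\alpha(\gamma\ell).\]
\end{setup}

We will show that $\psi$ can serve as $\phi$ and that $V\cong\icosa(L)$ for this choice. Only afterwards do we identify $\psi$ with a quarter of the class sum.

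\subsection{The class sum}\label{s.class}

The following is the standard calculation of a central character (cf.~\cite[Chapter~3]{Is}).

\begin{lemma}\label{lem.class}
The sum $c$ of the twelve conjugates of $\alpha\gamma$ acts on $\icosa(R)$ as the scalar $4\phi$.
\end{lemma}
\begin{proof}
Since $c$ commutes with $\alpha$, it preserves the fixed submodule $Re_3$ of $\alpha$; say $ce_3=\lambda e_3$. Since $c$ commutes with $\gamma$, it is then multiplication by $\lambda$ on all of $\icosa(R)$. The matrix~\eqref{eq.matrix} has trace $\phi$, so taking traces gives $3\lambda=12\phi$. As $R$ is torsion-free, $\lambda=4\phi$.
\end{proof}

\subsection{Local equations}\label{s.local}

\begin{lemma}\label{lem.local}
For all $\ell\in L$, we have $\tr_\alpha(\gamma^{-1}\ell)=\psi\ell$ and $\psi^2\ell=\psi\ell+\ell$.
\end{lemma}
\begin{proof}
We use~\eqref{eq.relations} freely. First, $\tr_\alpha(\gamma^{-1}\ell)=\tr_\alpha(\beta\gamma\beta\ell)=\psi\ell$, since each $\beta$ contributes a sign.

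Next, let $v=(1+\delta+\delta^{-1})\ell$. As $1+\delta+\delta^{-1}$ commutes with $\alpha$, we have $v\in L$, so $\beta v=-v$. Also $\delta v=v$. Hence $v=(\delta\beta)^5v=-v$, and $v=0$. Therefore
\[\tr_\alpha(\delta\ell)=(\delta+\delta^{-1})\ell=-\ell.\]
Finally, $\gamma\alpha\gamma\ell=(\gamma\alpha)^2\ell=\delta\beta\ell=-\delta\ell$, so
\[\psi^2\ell=\tr_\alpha\bigl(\gamma(1+\alpha)\gamma\ell\bigr)=\tr_\alpha(\gamma^{-1}\ell)-\tr_\alpha(\delta\ell)=\psi\ell+\ell.\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm.recognition}}\label{s.proof}

By Lemma~\ref{lem.local}, $L$ is an $R$-module with $\phi$ acting as $\psi$. As a group, $\icosa(L)$ is the direct sum of the three copies $e_i\otimes L$ of $L$, so there is an additive map $f\colon\icosa(L)\to V$ given by
\[f(e_1\otimes\ell)=\gamma^{-1}\ell,\qquad f(e_2\otimes\ell)=\gamma\ell,\qquad f(e_3\otimes\ell)=\ell.\]

\begin{proposition}\label{prop.embedding}
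The map $f$ is an embedding of $G$-modules. Its cokernel is annihilated by $2$ and centralized by $G$.
\end{proposition}
\begin{proof}
Clearly $f$ commutes with $\gamma$. It commutes with $\alpha$ because $\alpha\ell=\ell$ and, by the definition of $\psi$ and Lemma~\ref{lem.local},
\[\alpha\gamma^{\pm1}\ell=-\gamma^{\pm1}\ell+\psi\ell.\]

Now $\tr_\alpha$ maps $\icosa(L)$ into $e_3\otimes L$, where $f$ is injective, so $\tr_\alpha$ annihilates $\ker f$. It also annihilates $V/\im f$, since $L\le\im f$. On each of these two modules $\alpha$ acts as $-1$, and by conjugacy so does every involution. But the involution $\alpha\beta$ also acts as $(-1)^2=1$. So both modules are annihilated by $2$ and centralized by the involutions, which generate $G$. Since $\icosa(L)$ has no $2$-torsion, $\ker f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.recognition}]
Take any $3$-cycle $\gamma$ with $\alpha\gamma\in\cC$. The Setup holds because $\beta\in N_G(\langle\alpha\rangle)\setminus\langle\alpha\rangle$. As $V=2V$, Proposition~\ref{prop.embedding} shows that $f$ is an isomorphism. For $\ell\in L$ and $c=\sum_{g\in\cC}g$, Lemma~\ref{lem.class} gives
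\[c\ell=f(ce_3\otimes\ell)=f(4\phi e_3\otimes\ell)=4\psi\ell.\]
Thus $\frac14c$ restricts to $\psi$, and the $R$-module structure we placed on $L$ is the one in the statement.
\end{proof}

\section{The corollaries}

We retain the permutations $\alpha,\beta,\gamma$ of \S\ref{s.setup}.

\subsection{Proof of Corollary~\ref{cor.characterization}}

All Klein $4$-subgroups of $G$ are conjugate, so it suffices to consider the sum $\kappa=(1+\beta)(1+\alpha)$.

\begin{proof}[Proof of Corollary~\ref{cor.characterization}]
If $\kappa V=0$, then $\beta$ inverts $\tr_\alpha(V)$, and Proposition~\ref{prop.embedding} gives an embedding $f$ whose image contains $[G,V]$. If also $V=[G,V]$, then $f$ is an isomorphism.

For the converse, both conditions pass from $\icosa(R)$ to $\icosa(L)$, so we check them for $M=\icosa(R)$. Involutions have trace $-1$ on $M$. Over $\Q(\phi)$, then, $\kappa/4$ is an idempotent matrix of trace $0$, so $\kappa M=0$. In $M/[G,M]$, the action of $\gamma$ shows that the $e_i$ have a common image $e$, and the formula for $\alpha e_1$ gives $(2-\phi)e=0$. As $(1+\phi)(2-\phi)=1$, we get $e=0$ and $M=[G,M]$.
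\end{proof}

\subsection{Proof of Corollary~\ref{cor.rotation}}\label{s.rotation}

Following~\cite{MW}, a \emph{3D-rotation module} is a $G$-module together with nonzero subgroups $A_g$ for $g\ne1$, its \emph{axes}, subject to three rules for nontrivial $g,h\in G$:
\begin{enumerate}
\item $hA_g=A_{hgh^{-1}}$;
\item $h$ centralizes $A_g$ exactly when $A_h=A_g$;
\item if $h$ normalizes $A_g$, then it centralizes or inverts $A_g$.
\end{enumerate}
It is \emph{nonaxial} if no axis is $G$-invariant.

\begin{proof}[Proof of Corollary~\ref{cor.rotation}]
By Theorem~\ref{thm.recognition}, it is enough to show that $\beta$, and hence $\alpha\beta$, inverts $A=A_\alpha$. Suppose not. By (1) and (3), $\beta$ centralizes $A$, so $A=A_\beta=A_{\alpha\beta}$ by (2). The stabilizer $H$ of the point $5$ permutes $\alpha,\beta,\alpha\beta$ by conjugation, so it normalizes $A$. By (3), the squares in $H$ centralize $A$, and in particular $A=A_{(123)}=A_{(132)}$. Hence $(12)(45)$ normalizes $A$ as well. This element and $H$ generate $G$, so $A$ is $G$-invariant, a contradiction.
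\end{proof}

\begin{thebibliography}{CDW21}

\bibitem[CDW21]{CDW}
L.~J. Corredor, A.~Deloro, and J.~Wiscons,
\emph{$\Sym(n)$- and $\Alt(n)$-modules with an additive dimension},
arXiv:2111.11498, 2021.

\bibitem[Isa94]{Is}
I.~M. Isaacs,
\emph{Character Theory of Finite Groups},
Dover, New York, 1994.

\bibitem[MW24]{MW}
L.~McEnerney and J.~Wiscons,
\emph{Abstract 3D-rotation groups and recognition of icosahedral modules},
arXiv preprint, December 2024.

\end{thebibliography}
\end{document}
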